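\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{que}{Question}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathtt{Tr}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ro}{\mathbf{r}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Ball}{\operatorname{Ball}}

\title{The trace of a branching random walk on an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the trace of a supercritical branching random walk on any locally finite graph is, a.s.\ on survival, transient if and only if the graph is transient. More precisely, the expected effective resistance of the trace is at most the resistance of the base graph plus that of the family tree. When degrees are bounded and every particle has a child, we prove a dichotomy: a.s.\ either the trace is the whole graph, or it has anchored expansion and is nevertheless strongly recurrent for every non-trivial branching random walk. No homogeneity is assumed. This settles two conjectures of Benjamini and M\"uller and, in the latter setting, a conjecture of Benjamini, Gurel-Gurevich and Lyons.
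\end{abstract}

\section{Introduction}

In a branching random walk (BRW) on a graph $G$, one particle is placed at a root $o$. In each generation every particle is replaced by a random number of children, and each child makes one step of the simple random walk (SRW). The visited vertices and the crossed edges form a random subgraph of $G$, called the trace. We are interested in how SRW and BRW behave when they are run on this subgraph.

Benjamini, Gurel-Gurevich and Lyons \cite{BGL} showed that the trace of a single random walk is a.s.\ recurrent. They conjectured that the trace of a BRW is a.s.\ recurrent for a BRW with the same offspring law. Benjamini and M\"uller \cite{BM} considered transient BRWs on Cayley graphs and, more generally, on unimodular random graphs. There they proved that the trace is transient for SRW, has exponential growth and $p_c<1$, and is strongly recurrent for every BRW. They conjectured that the first and the last of these statements hold on all graphs of bounded degree \cite[Conjectures 4.5 and 4.6]{BM}. Hutchcroft \cite{H} later proved, again under unimodularity, that the trace has infinitely many ends and that SRW on it has positive speed. For earlier results on ends, see \cite{CR}.

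We remove the homogeneity assumption. First, for any locally finite graph $G$ and any family tree $\T$, the effective resistances from the root to infinity satisfy
\[
\E\,\Res(\Tr)\le \Res(G)+\Res(\T),
\]
see Theorem \ref{thm:res}. Hence a surviving supercritical BRW has a transient trace exactly when $G$ is transient. This proves Conjecture 4.5 of \cite{BM}, without its assumptions on the degrees, on the offspring law, or on the transience of the BRW.

We then work under the standing assumptions of \cite{BM}: bounded degrees and at least one child per particle. On the event that $o$ is visited finitely often, we show that the trace has anchored expansion, see Theorem \ref{thm:anch}. To our knowledge this is new even for Cayley graphs. It gives positive speed, a heat kernel bound, exponential growth and $p_c<1$. On the same event, SRW on the trace visits vertices whose return probability is arbitrarily close to $1$, see Theorem \ref{thm:traps}. It follows that every BRW on the trace is strongly recurrent, see Corollary \ref{cor:rec}. This proves Conjecture 4.6 of \cite{BM}, answers Questions 4.3 and 4.4 there, and proves the conjecture of \cite{BGL} in this setting. The critical BRW is included throughout.

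Three ideas are borrowed. Mapping a flow from the family tree into $G$, and using long line segments of the trace as traps, both come from \cite{BM}. Applying mass transport to the preimage of a set in the family tree comes from \cite{H}. The main new ingredients are a martingale of flows and a local surgery on the family tree.

\section{Preliminaries}

\subsection{Branching random walks}

The base graph $G=(V,E)$ is simple, infinite, connected and locally finite, with root $o$. We write $(X_t)$ for SRW on $G$, $P=(p(x,y))$ for its kernel, and $\deg(A)=\sum_{x\in A}\deg(x)$. Distances and balls refer to $G$ unless stated otherwise. For a walk $\gamma=(\gamma_0,\dots,\gamma_\ell)$ in a graph $H$ put $P_H(\gamma)=\prod_{t<\ell}\deg_H(\gamma_t)^{-1}$, and put $P_H(\gamma)=0$ if $\gamma$ is not a walk in $H$.

Let $\T$ be a locally finite tree with root $\ro$. Its vertices are called particles; $|v|$ is the generation of $v$ and $v^-$ is its parent. In the $\T$-indexed walk $(S_v)$ of \cite{BP}, $S_\ro=o$ and each particle makes an independent SRW step from the position of its parent. The trace $\Tr$ has vertices $S_v$ and edges $\{S_{v^-},S_v\}$. A BRW is obtained when $\T$ is a Galton--Watson tree with offspring law $(p_k)$. We write $\P_x$ for walks started at $x$, and $\P=\P_o$.

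Let $N_x$ be the number of particles at $x$, over all generations, and let
\[
\Ex=\{N_o<\infty\}.
\]
The BRW is \emph{transient} if $\P(\Ex)=1$, \emph{recurrent} if $\P(\Ex)<1$, and \emph{strongly recurrent} if $\P(\Ex)=0$. If $G$ has spectral radius $\rho$, a supercritical BRW with mean offspring $m$ is transient exactly when $m\le1/\rho$ \cite{GM}.

\medskip\noindent\textbf{Standing assumptions.} \emph{Except in Section \ref{sec:trans}, all degrees are at most $D$, $p_0=0$ and $p_1<1$.} No moment condition is imposed.
\medskip

A ball of radius $R$ has at most $D^{R+1}$ vertices. At most $D^{2n}$ connected sets of size $n$ contain $o$.

We order the particles by generation, and lexicographically within a generation. This defines the \emph{first particle} at a vertex of $\Tr$. The \emph{ray} of $v$ consists of $v$, its first child, the first child of that child, and so on. The BRW can be revealed by the following \emph{ray exploration}. Reveal the positions on the ray of $\ro$, and then treat the particles in order. To treat $v$, reveal its number of children, and then the positions on the rays of all its children except the first. When $v$ is treated, $S_v$ is already known, and the new rays, preceded by $S_v$, are independent SRWs from $S_v$.

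We will use the following bound. If $(A_t)$ are events adapted to a filtration $(\mathcal F_t)$, and $\P(A_t\mid\mathcal F_{t-1})\le a_t$ with $a_t\in[0,1]$ predictable, then
\begin{equation}\label{eq:prod}
\P\Big(\text{all $A_t$ occur and }\prod_t a_t\le s\Big)\le s .
\end{equation}
Indeed, $\prod_{t\le n}\1_{A_t}/a_t$, with $0/0=0$, is a non-negative supermartingale.

\subsection{Basic results}

The following objects take the place of the spectral gap of $G$:
\[
u(x)=\P_x(o\in\Tr),\qquad W=\{x: u(x)\le 1/2\},\qquad \lambda=1+\tfrac12(1-p_1)>1 .
\]

\begin{lem}\label{lem:u}
\begin{enumerate}
\item[(a)] We have $u>0$ and $Pu\le u$ on $V$, and $Pu\le u/\lambda$ on $W$. In particular $u(y)\le Du(x)$ for neighbours $x,y$.
\item[(b)] A.s.\ on $\Ex^c$, all $N_x$ are infinite and $\Tr=G$. A.s.\ on $\Ex$, all $N_x$ are finite and $\{x\in\Tr:u(x)>s\}$ is finite for every $s>0$.
\end{enumerate}
\end{lem}

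\begin{proof}
(a) We have $u(o)=1$, and for $x\ne o$,
\[
u(x)=\sum_k p_k\big(1-(1-Pu(x))^k\big)\ge Pu(x)\big(1+(1-p_1)(1-Pu(x))\big).
\]
(b) If $N_x=\infty$, then a.s.\ infinitely many particles cross each edge out of $x$, by the conditional Borel--Cantelli lemma. This gives all claims but the last. Let $A_n$ be the event that a particle of generation at least $n$ is at $o$. These events decrease to $\Ex^c$. By L\'evy's zero-one law, the conditional probability of $A_n$ given the first $n$ generations tends to $0$ a.s.\ on $\Ex$. It is at least $\max_{|v|=n}u(S_v)$, and each generation is finite.
\end{proof}

\begin{lem}\label{lem:gap}
Let $A\subset W$ be finite, and let $B$ be a set of edges between $A$ and $V\setminus A$. Then
\begin{align}
\sum_{x\in A}\deg(x)\,\P_x(X_t\notin A\text{ for all }t\ge1)&\ge(1-1/\lambda)\deg(A),\label{eq:cap}\\
\sum_{x\in A}\P_x(X\text{ first leaves $A$ through }B)&\le\frac{\lambda}{\lambda-1}\sqrt{D|A||B|}.\label{eq:exit}
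\end{align}
\end{lem}

\begin{proof}
By the Schur test, a non-negative self-adjoint kernel $K$ on $\ell^2(A,\deg)$ with $Ku\le u/\lambda$ has norm at most $1/\lambda$.

Let first $K(x,y)$ be the probability that SRW from $x$ returns to $A$ and first does so at $y$. Since $u(X_t)$ is a supermartingale, $Ku\le Pu\le u/\lambda$ on $A$. The inequality $\langle\1,K\1\rangle\le\deg(A)/\lambda$ is \eqref{eq:cap}.

Next let $K$ be the restriction of $P$ to $A$, and let $\tau=(I-K)^{-1}\1$. Then $\|\tau\|\le\frac\lambda{\lambda-1}\sqrt{D|A|}$. For an edge $\{z,z'\}\in B$ with $z\in A$, reversibility gives
\[
\sum_{x\in A}\deg(x)\P_x(X\text{ first leaves $A$ through }\{z,z'\})=\tau(z).
\]
By Cauchy--Schwarz, the sum of these terms over $B$ is at most $\sqrt{|B|}\,\|\tau\|$.
\end{proof}

\subsection{Mass transport on the family tree}

Although $G$ has no symmetry, the family tree does. Put $\bar d=(\sum_k p_k/(k+1))^{-1}>2$. In the unimodular Galton--Watson tree, the root has $k+1$ children with probability $\bar d\,p_k/(k+1)$, and all other particles have offspring law $(p_k)$. The mean degree of the root is $\bar d$. This tree obeys the Mass-Transport Principle \cite[Example 1.1]{AL}. Let $\hat\P_x$ be the law of the walk indexed by it and started at $x$.

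For a fixed tree, start the indexed walk from the measure $\deg(\cdot)$ on $V$. By reversibility, the resulting measure on maps from the tree to $G$ does not depend on the choice of the root. Therefore
\begin{equation}\label{eq:mtp}
\sum_x\deg(x)\,\hat\E_x\sum_{w\in\T}f(\ro,w)=\sum_x\deg(x)\,\hat\E_x\sum_{w\in\T}f(w,\ro)
\end{equation}
for every measurable $f(v,w)\ge0$ that depends only on the isomorphism class of $(\T,S,v,w)$. This is the pull-back principle of \cite[Section 3.1]{H}.

Our first application shows that a BRW can escape from a positive fraction of the points of any finite set on which $u$ is small. Let
\[
\beta_\Lambda(x)=\sum_y p(x,y)\,\P_y(\Tr\cap\Lambda=\emptyset),\qquad b=1-2/\bar d>0 .
\]

\begin{lem}\label{lem:escape}
For every finite $\Lambda\subset V$,
\[
\sum_{x\in\Lambda}\deg(x)\big(\beta_\Lambda(x)+2u(x)\big)\ge b\deg(\Lambda).
\]
\end{lem}

\begin{proof}
Let $I=S^{-1}(\Lambda)$. For $v\in I$, let $n(v)$ be the number of components of $\T\setminus\{v\}$ that meet $I$. If $I$ is finite, $n(v)$ is the degree of $v$ in the subtree spanned by $I$. The average degree of this subtree is less than $2$, and its vertices outside $I$ have degree at least $2$. So $\sum_{v\in I}n(v)\le2|I|$. Apply \eqref{eq:mtp} to $f(v,w)=\1\{v,w\in I,\ |I|<\infty\}\,n(v)/|I|$ to get
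\[
\sum_{x\in\Lambda}\deg(x)\,\hat\E_x[n(\ro);|I|<\infty]\le2\deg(\Lambda).
\]
Under $\hat\P_x$, each branch at the root avoids $\Lambda$ with probability $\beta_\Lambda(x)$. Hence $\hat\E_x\,n(\ro)=\bar d(1-\beta_\Lambda(x))$. If $I$ is infinite, then a.s.\ some branch visits $o$. Hence
\[
\hat\E_x[n(\ro);|I|=\infty]\le\bar d\sum_kp_k\big(1-(1-Pu(x))^{k+1}\big)\le\bar d\,(Pu(x)+u(x))\le2\bar d\,u(x).
\]
Combine these three relations and divide by $\bar d$.
\end{proof}

Let $\Ex_K$ be the event that $N_o\le K$ and $\ro$ has at most $K$ children.

\begin{lem}\label{lem:rev}
For every $K\ge1$ there is $C_K<\infty$ with $\P(\Ex_K,\,x\in\Tr)\le C_K\,u(x)$ for all $x$.
\end{lem}

\begin{proof}
We may assume $\P(\Ex)>0$. Then $Pu(o)<1$, since otherwise every particle at $o$ would have a descendant at $o$. Apply \eqref{eq:mtp} to $f(v,w)=\1\{S_v=o,S_w=x\}/(N_oN_x)$, with $1/\infty=0$. Since $N_o$ and $N_x$ are a.s.\ finite together, we obtain
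\[
K^{-1}\hat\P_o(N_o\le K,\,x\in\Tr)\le D\,\hat\P_x(o\in\Tr)\le D\bar d\,u(x).
\]
Under $\hat\P_o$, the branch of the last child of $\ro$ avoids $o$ with probability $1-Pu(o)$, independently of the rest. The law of the rest has density at least $1/(K+1)$ with respect to $\P$ on $\Ex_K$. Thus
\[
\hat\P_o(N_o\le K,\,x\in\Tr)\ge\frac{1-Pu(o)}{K+1}\,\P(\Ex_K,\,x\in\Tr).\qedhere
\]
\end{proof}

\section{Properties of the trace}

\subsection{Transience}\label{sec:trans}

In this subsection degrees may be unbounded. We use standard facts on electrical networks from \cite[Chapter 2]{LP}. A flow is an antisymmetric function $\varphi$ on oriented edges. Its divergence at $z$ is $\sum_{z'}\varphi(z,z')$, and its energy $\|\varphi\|^2$ is the sum of $\varphi^2$ over unoriented edges. For a rooted graph $H$, the effective resistance $\Res(H)$ is the least energy of a flow with divergence $1$ at the root and $0$ elsewhere. It is finite exactly when $H$ is transient.

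\begin{thm}\label{thm:res}
Let $G$ be a transient locally finite graph and $\T$ a transient locally finite tree. Then the trace of the $\T$-indexed walk on $G$ satisfies
\[
\E\,\Res(\Tr)\le\Res(G)+\Res(\T).
\]
In particular, it is a.s.\ transient.
\end{thm}

\begin{proof}
We map the current flow of $\T$ into $G$ up to generation $n$, and complete it with current flows of $G$. This gives a martingale whose increments are orthogonal projections of single edges.

Let $g(x,z)=\sum_{t\ge0}p^{(t)}(x,z)/\deg(z)$. The unit current flow from $x$ to infinity is $i_x(z,z')=g(x,z)-g(x,z')$. It has divergence $\1_x$, and $\|i_o\|^2=\Res(G)$. It is an $\ell^2$-limit of gradients of finitely supported functions, so it is orthogonal to every divergence-free flow of finite energy.

For neighbours $x,y$, let $\chi_{xy}$ be the unit flow along the edge from $x$ to $y$, and set
\[
\Delta_{xy}=\chi_{xy}+i_y-i_x .
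\]
This flow is divergence-free. Hence it is orthogonal to $i_o$, and $\chi_{xy}=\Delta_{xy}+(i_x-i_y)$ is an orthogonal decomposition. In particular $\|\Delta_{xy}\|\le1$. Moreover $\sum_yp(x,y)g(y,z)=g(x,z)-\1_x(z)/\deg(x)$, so
\[
\sum_yp(x,y)(i_y-i_x)(z,z')=-\frac{\1_x(z)-\1_x(z')}{\deg(x)}=-\sum_yp(x,y)\chi_{xy}(z,z').
\]
In other words,
\begin{equation}\label{eq:centred}
\sum_yp(x,y)\Delta_{xy}=0 .
\end{equation}

Let $\theta(v)\ge0$ be the unit current flow of $\T$ through the edge $(v^-,v)$, and let $\theta(\ro)=1$. Then $\theta(v)$ is the sum of $\theta$ over the children of $v$, and $\sum_{v\ne\ro}\theta(v)^2=\Res(\T)$. Define
\begin{align}
\Phi_n&=\sum_{1\le|v|\le n}\theta(v)\chi_{S_{v^-}S_v}+\sum_{|v|=n}\theta(v)\,i_{S_v}\label{eq:phi1}\\
&=i_o+\sum_{1\le|v|\le n}\theta(v)\Delta_{S_{v^-}S_v}.\label{eq:phi2}
\end{align}
By \eqref{eq:centred}, the term of $v$ in \eqref{eq:phi2} has mean zero given the positions of all other particles of generation at most $|v|$. So the terms of \eqref{eq:phi2} are orthogonal in $L^2(\P;\ell^2)$. Therefore $\Phi_n$ converges in this space to a random flow $\Phi$ with divergence $\1_o$, and
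\[
\E\|\Phi\|^2\le\Res(G)+\sum_{v\ne\ro}\theta(v)^2=\Res(G)+\Res(\T).
\]

It remains to see that $\Phi$ is supported on the trace. If $e=(z,z')$ is not in $\Tr$, the first sum in \eqref{eq:phi1} vanishes on $e$. Since $\sum_{|v|=n}\theta(v)=1$,
\[
\E\big[|\Phi_n(e)|;\,e\notin\Tr\big]\le\E\big[g(X_n,z)+g(X_n,z')\big].
\]
The right side is the sum of the tails of the convergent series $g(o,z)$ and $g(o,z')$, so it tends to $0$. Thus $\Phi$ a.s.\ vanishes off $\Tr$, and $\Res(\Tr)\le\|\Phi\|^2$.
\end{proof}

\begin{cor}\label{cor:trans}
Consider a BRW with any offspring law of mean in $(1,\infty]$ on any locally finite graph $G$. A.s.\ on survival, the trace is transient if and only if $G$ is transient.
\end{cor}

\begin{proof}
A supercritical Galton--Watson tree is a.s.\ transient on survival \cite{L}, so Theorem \ref{thm:res} applies given the tree. Conversely, subgraphs of recurrent graphs are recurrent.
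\end{proof}

If $p_0=0$ and $\P(\Ex)>0$, then $G$ is transient, because the ray of $\ro$ performs a SRW. So the corollary contains \cite[Theorem 3.1 and Conjecture 4.5]{BM}.

\begin{rem}\label{rem:sharp}
Theorem \ref{thm:res} is sharp. Let $\T$ be any infinite locally finite tree, with $t_n$ particles in generation $n$, and let $0<\delta<1$. Let $G$ be a tree whose vertices at depth $n$ have at least $2^{n+1}t_{n+1}^2/\delta$ children. Then $\Res(G)\le\delta$. By a union bound, with probability at least $1-\delta$ no particle steps towards $o$ and no two particles meet, and then $\Tr$ is isomorphic to $\T$. Hence the trace is a.s.\ transient on every transient graph \emph{if and only if} $\T$ is transient. Also, the coefficient of $\Res(\T)$ cannot be lowered. Neither can that of $\Res(G)$, since $\Res(\Tr)\ge\Res(G)$ and $\Res(\T)$ can be arbitrarily small.
\end{rem}

\subsection{Anchored expansion}

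The standing assumptions are again in force. Write $\partial_H\Lambda$ for the set of edges of $H$ with exactly one endpoint in $\Lambda$. Following \cite{BLS}, a rooted graph $H$ has \emph{anchored expansion} if there is $\eps>0$ such that $|\partial_H\Lambda|\ge\eps|\Lambda|$ for all but finitely many finite connected sets $\Lambda$ containing the root.

When $p_1>0$, we need to control long stretches without branching, much as for the random stretches in \cite{CP}. A \emph{strand} is a line of descent $v_0,\dots,v_\ell$ in which $v_0$ is the first particle at its position and each of $v_0,\dots,v_{\ell-1}$ has exactly one child. An \emph{$(N,J)$-family} is a collection of $J$ walks in $G$, possibly of length $0$, that have $N$ vertices in total counted with multiplicity, and whose union is connected and contains $o$. The family is \emph{realized} if its walks of positive length are the images of pairwise disjoint strands.

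\begin{lem}\label{lem:strands}
There is $R=R(D,p_1)$ such that a.s., for all large $N$, no $(N,J)$-family with $J\le2N/R$ is realized.
\end{lem}

\begin{proof}
Fix a family $\gamma^1,\dots,\gamma^J$, and reveal the children of the particles and their positions in order. The only candidate strand for $\gamma^j$ starts from the first particle at $\gamma^j_0$. So when a particle's turn comes, we know whether it is the $i$-th particle of this candidate. If it is, and $\gamma^j$ continues, the particle must have exactly one child, placed at $\gamma^j_{i+1}$. Disjointness means that no particle has two such tasks. By \eqref{eq:prod}, the family is realized with probability at most $p_1^{N-J}\prod_jP_G(\gamma^j)$.

To sum this bound, we list the walks of a family as follows. Start with a walk containing $o$. Scan the vertices of the listed walks one by one. At each of them, append all unlisted walks that come within distance $1$ of it. By connectedness every walk gets listed. In the resulting list of $N$ vertices, record
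\begin{itemize}
\item the positions at which the walks start;
\item the non-decreasing sequence of positions being scanned when the walks were appended;
\item for each walk, the position of a contact vertex, namely one within distance $1$ of the scanned vertex (for the first walk, a visit to $o$).
\end{itemize}
There are at most $\binom{2N}J^3$ records. Given the record and the earlier walks, the contact vertex $z$ of the next walk has at most $D+1$ possible values. The sum of $P_G(\gamma)$ over walks of a given length with $\gamma_i=z$ is $\sum_yp^{(i)}(y,z)\le D$, by reversibility.

Hence, for $R\ge3$, the probability that some family with $J\le2N/R$ is realized is at most
\[
\sum_{1\le J\le2N/R}\binom{2N}J^3(2D^2)^Jp_1^{N-J}\le N\Big[(eR)^{6/R}(2D^2)^{2/R}p_1^{1-2/R}\Big]^N .
\]
For large $R$ the bracket is less than $1$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{thm}\label{thm:anch}
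A.s.\ on $\Ex$, the trace has anchored expansion, with a constant $\eps>0$ that depends only on $D$ and $p_1$.
\end{thm}

\begin{proof}
Take $R$ from Lemma \ref{lem:strands} and put $\delta=(3RD^{R+1})^{-1}$. Let $F$ be the set of vertices at which some particle has at least two children. We first show that a large set with small boundary contains few vertices of $F$.

Let $\eps\in(0,\delta)$. Fix a connected set $\Lambda\ni o$ of size $n$ in $G$, and put $\Lambda'=\Lambda\cap W$. Fix also $A\subset\Lambda'$ with $|A|\ge\delta n$, and $B\subset\partial_G\Lambda'$ with $|B|\le2\eps n$. Let $a(y)$ be the probability that SRW from $y$ first leaves $\Lambda'$ through $B$.

Suppose that $A\subset F$ and $\partial_\Tr\Lambda'\subset B$. For each $y\in A$, the ray exploration reveals a fresh SRW from $y$ when it treats the first particle at $y$ that has a second child. This SRW must leave $\Lambda'$ through $B$. By \eqref{eq:prod}, the inequality of arithmetic and geometric means, and \eqref{eq:exit},
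\[
\P(A\subset F,\ \partial_\Tr\Lambda'\subset B)\le\prod_{y\in A}a(y)\le\Big(\frac{\lambda\sqrt{2D\eps}}{(\lambda-1)\delta}\Big)^{\delta n},
\]
provided the base is at most $1$. There are at most $D^{2n}2^n2^{Dn}$ triples $(\Lambda,A,B)$. We fix $\eps$ so small that the total probability is at most $2^{-n}$. Then a.s.\ none of these events occurs for large $n$.

Now work on $\Ex$. Suppose that $\Lambda\ni o$ is connected in $\Tr$, has large size $n$, and satisfies $|\partial_\Tr\Lambda|\le\eps n$. By Lemma \ref{lem:u}, $\Tr\setminus W$ is finite, so we may assume that it has at most $\eps n/D$ vertices. Then $|\partial_\Tr\Lambda'|\le2\eps n$, and the previous paragraph gives $|\Lambda\cap F|\le2\delta n$. Let $Z$ consist of the vertices of $\Lambda$ that lie in $F$ or are endpoints of edges of $\partial_\Tr\Lambda$. Then $|Z|\le3\delta n$.

Every particle in $\Lambda\setminus Z$ has exactly one child, and this child is in $\Lambda$. For $y\in\Lambda\setminus Z$, follow the descendants of the first particle at $y$, stopping just before they reach $Z$. They do reach $Z$, because a.s.\ every ray contains a particle with two or more children. This defines a strand. Two such strands are disjoint or nested, so the maximal ones are pairwise disjoint, and their images cover $\Lambda\setminus Z$.

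A maximal strand with at most $R$ particles stays within distance $R$ of $Z$. Therefore $\Lambda$ is the union of the images of the maximal strands with more than $R$ particles and of at most $D^{R+1}|Z|\le n/R$ single vertices. This is a realized $(N,J)$-family with $N\ge n$ and $J\le N/R+n/R\le2N/R$. For large $n$, Lemma \ref{lem:strands} excludes it.
\end{proof}

\begin{cor}\label{cor:speed}
A.s.\ on $\Ex$, the trace has exponential volume growth and $p_c(\Tr)<1$. Moreover, SRW $(Y_n)$ on the trace satisfies
\[
\liminf_{n\to\infty}\frac{\operatorname{dist}_\Tr(o,Y_n)}n>0\quad\text{a.s.},\qquad\sup_yp_\Tr^{(n)}(o,y)\le e^{-cn^{1/3}}\quad\text{for large }n,
\]
with some $c>0$. If $G$ is non-amenable, the same holds a.s.\ on $\Ex^c$.
\end{cor}

\begin{proof}
Vir\'ag \cite[Theorems 1.1 and 1.2]{V} proved the two displayed statements for every graph of bounded degree with anchored expansion. The volume of large balls of $\Tr$ around $o$ grows by a factor of at least $1+\eps/D$ in each step.

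For percolation on $\Tr$ with parameter $s$, there is $n_0$ such that the cluster of $o$ has size $n\ge n_0$ with probability at most $D^{2n}(1-s)^{\eps n}$. It has size less than $n_0$ with probability at most $n_0(1-s)$. For $s$ close to $1$ these bounds sum to less than $1$.

Finally, on $\Ex^c$ we have $\Tr=G$, and non-amenable graphs have anchored expansion.
\end{proof}

\subsection{Strong recurrence}

From now on $(Y_t)$ is SRW on $\Tr$ started at $o$, and $\P$ is the joint law of the BRW and $Y$. For $x\in\Tr$, let $r(x)$ be the probability that SRW on $\Tr$ started at $x$ returns to $x$. By Corollary \ref{cor:trans}, $r<1$ a.s.\ on $\Ex$. Our aim is to show that $r(Y_t)$ nevertheless comes arbitrarily close to $1$.

The first two lemmas show that $Y$ is often close to a large region that the BRW does not visit. Call $x\in\Tr$ \emph{exposed} if $\deg_\Tr(x)<\deg_G(x)$. Let $V_n$ be the number of times $t<n$ at which $Y_t$ is exposed.

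\begin{lem}\label{lem:exposed}
Define $\kappa>0$ by $D^\kappa=\sqrt\lambda$. A.s.\ on $\Ex$, $V_n\ge\kappa n$ for all large $n$.
\end{lem}

\begin{proof}
If a walk $y$ of length $n$ in $\Tr$ is at exposed vertices at most $\kappa n$ times before time $n$, then $P_\Tr(y)\le D^{\kappa n}P_G(y)$. Sum over $y$, and use Lemma \ref{lem:rev} and then Lemma \ref{lem:u}(a). For $n>K$ this gives
\begin{align*}
&\P\big(\Ex_K,\ V_n\le\kappa n,\ Y_t\in W\text{ for }K\le t<n\big)\\
&\qquad\le C_KD^{\kappa n}\,\E\big[u(X_n);\,X_t\in W\text{ for }K\le t<n\big]\le C_K\lambda^{K-n/2},
\end{align*}
which is summable in $n$. A.s.\ on $\Ex$, the walk $Y$ is transient and $\Tr\setminus W$ is finite. So there is $K$ such that $\Ex_K$ holds and $Y_t\in W$ for all $t\ge K$.
\end{proof}

Call $x$ \emph{$(k,R)$-roomy} if $\Ball(x,R)$ contains a vertex at distance more than $k$ from $\Tr$.

\begin{lem}\label{lem:room}
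For all $k\ge1$ and $\delta>0$ there is $R$ with the following property. A.s., for all large $n$, every connected subset of $G$ that contains $o$ and has at most $n$ vertices contains at most $\delta n$ vertices of $W$ that are exposed but not $(k,R)$-roomy.
\end{lem}

\begin{proof}
Fix a finite $A\subset W$ and an edge of $G$ at each vertex of $A$. Let $B$ be the set of these edges, and let $a(y)$ be the probability that SRW from $y$ ever crosses $B$. When the ray exploration treats $v$, it finds a crossing of $B$ with conditional probability at least $(1-p_1)a(S_v)$. By \eqref{eq:prod},
\begin{equation}\label{eq:miss}
\P\Big(B\cap\Tr=\emptyset,\ \sum_{y\in\Tr}a(y)\ge s\Big)\le e^{-(1-p_1)s}.
\end{equation}
Let $T_A$ be the hitting time of $A$. By time reversal and \eqref{eq:cap},
\[
\sum_z\deg(z)\P_z(T_A\le R)=\sum_{i=0}^R\sum_{x\in A}\deg(x)\P_x(X_1,\dots,X_i\notin A)\ge(1-1/\lambda)R|A| .
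\]
Suppose that no vertex of $A$ is $(k,R)$-roomy. Then every $z$ that contributes to the left side is within distance $k$ of some $y\in\Tr$, and $a(y)\ge D^{-k-1}\P_z(T_A\le R)$. Each $y$ serves at most $D^{k+1}$ vertices $z$. Hence $\sum_{y\in\Tr}a(y)\ge(1-1/\lambda)D^{-2k-3}R|A|$.

By \eqref{eq:miss}, the probability that $B\cap\Tr=\emptyset$ and no vertex of $A$ is roomy is at most $e^{-c_kR|A|}$, where $c_k>0$ does not depend on $R$. It suffices to consider connected sets of size exactly $n$. There are at most $(2D^3)^n$ choices of such a set, of a subset $A$ with $|A|\ge\delta n$, and of the edges. Take $R$ large and apply the Borel--Cantelli lemma.
\end{proof}

\begin{thm}\label{thm:traps}
A.s.\ on $\Ex$, $\limsup_{t\to\infty}r(Y_t)=1$.
\end{thm}

\begin{proof}
Suppose not. Since $r<1$ on $\Ex$, there is $\eta\in(0,1)$ such that
\[
\Omega=\Ex\cap\{r(Y_t)\le1-\eta\text{ for all }t\}
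\]
has probability $q>0$. The plan is as follows. On $\Omega$, few long line segments of the trace lie near the path of $Y$. We find order $n$ places along its first $n$ steps where such a segment can be created at bounded cost. The place can essentially be recovered from the result, and this forces $q=O(1/n)$.

\medskip\noindent\emph{Step 1: many exposed vertices.}
Let $\Gamma$ be the set of exposed vertices among $Y_0,\dots,Y_{n-1}$, and put
\[
Z_n=\sum_{t<n}\1\{r(Y_t)\le1-\eta\}\,\#\{s\ge t:Y_s=Y_t\}.
\]
By the Markov property, $\E Z_n\le n/\eta$, so $\P(Z_n>4n/(\eta q))\le q/4$. On $\Omega$, the squares of the numbers of visits before time $n$ to the various vertices sum to at most $2Z_n$. Thus $V_n^2\le2|\Gamma|Z_n$ by Cauchy--Schwarz. With $c=\kappa^2\eta q/8$, Lemma \ref{lem:exposed} gives
\begin{equation}\label{eq:gamma}
\P(\Omega,\ |\Gamma|\ge cn)\ge q/2\qquad\text{for all large }n .
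\end{equation}

\noindent\emph{Step 2: constants and the good event.}
Fix an integer $j>1/\eta$. Call $x\in\Tr$ \emph{narrow} if all vertices at $\Tr$-distance less than $j$ from $x$ have $\Tr$-degree at most $2$. By gambler's ruin, a narrow vertex has $r(x)\ge1-1/j>1-\eta$. So on $\Omega$ the walk $Y$ visits no narrow vertex.

Put $k=4j$ and $\eps=b/(10D)$. Take $R$ from Lemma \ref{lem:room} with $\delta=\eps c/3$, and let $M=3D^{R+1}/(\eps c)$. Whenever $Y$ is within $\Tr$-distance $R$ of a narrow vertex, it reaches one within $R$ steps with probability at least $D^{-R}$. So a.s.\ on $\Omega$ this happens at only finitely many times. Choose $J$ such that, with probability at most $q/8$, $\Omega$ holds and there are more than $J$ such times.

Let $\omega$ denote a realization of the BRW, that is, an ordered tree with positions. Let $y=(y_0,\dots,y_n)$ be a walk from $o$ in $\Tr(\omega)$, and let $\Gamma=\Gamma(\omega,y)$ be the set of exposed vertices among $y_0,\dots,y_{n-1}$. Call $x\in\Gamma$ \emph{good} if
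\begin{enumerate}
\item[(i)] $u(x)\le\eps D^{-R}$;
\item[(ii)] $x$ is $(k,R)$-roomy;
\item[(iii)] $y_t\in\Ball(x,R)$ for at most $M$ times $t<n$.
\end{enumerate}
Let $\mathcal G_n$ be the set of pairs $(\omega,y)$ such that
\begin{itemize}
\item $|\Gamma|\ge cn$, and at most $\eps|\Gamma|$ vertices of $\Gamma$ are not good;
\item at most $J$ distinct vertices among $y_0,\dots,y_{n-1}$ are within $\Tr$-distance $R$ of a narrow vertex.
\end{itemize}
A.s.\ on $\Ex$, only finitely many vertices of $\Tr$ violate (i). For large $n$, at most $\eps cn/3$ vertices of $\Gamma$ satisfy (i) and violate (ii), by Lemma \ref{lem:room}. At most $nD^{R+1}/M=\eps cn/3$ violate (iii). Together with \eqref{eq:gamma}, this gives
\begin{equation}\label{eq:lower}
\P\big((\omega,(Y_0,\dots,Y_n))\in\mathcal G_n\big)\ge q/4\qquad\text{for all large }n .
\end{equation}

\noindent\emph{Step 3: places for the surgery.}
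Let $(\omega,y)\in\mathcal G_n$. All choices below are made by a fixed rule. For each good $x$, choose a geodesic $\sigma_x$ of $G$, of length at most $R$, from $x$ to a vertex at distance more than $k$ from $\Tr$. Its last $k+1$ vertices are not in $\Tr$. Put
\[
\Lambda=\Lambda(\omega,y)=\Gamma\cup\bigcup_{x\text{ good}}\sigma_x .
\]
By (i) and Lemma \ref{lem:u}(a), $u\le\eps$ on each $\sigma_x$. At most $\eps|\Lambda|$ vertices of $\Lambda$ lie on no $\sigma_x$. Hence $\sum_\Lambda u\le2\eps|\Lambda|$. Lemma \ref{lem:escape} gives $\sum_\Lambda(\beta_\Lambda+2u)\ge10\eps|\Lambda|$, so $\sum_\Lambda\beta_\Lambda\ge6\eps|\Lambda|$. Thus at least $5\eps|\Lambda|$ vertices of $\Lambda$ have $\beta_\Lambda\ge\eps$, and at least $4\eps|\Lambda|$ of them lie on the geodesics.

Consequently, for at least $\eps cn/(R+1)$ good vertices $x$, there are $z\in\sigma_x$ and a neighbour $z'$ of $z$ with
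\begin{equation}\label{eq:avoid}
\P_{z'}(\Tr\cap\Lambda=\emptyset)\ge\eps .
\end{equation}
In particular $z'\notin\Lambda$. For each such $x$, choose $z$ and $z'$. Let $\gamma$ be the walk that follows $\sigma_x$ to its end, goes back along $\sigma_x$ to $z$, and then steps to $z'$. We call these walks \emph{admissible} for $(\omega,y)$. Each has length $\ell\in[3,2R+1]$ and stays in $\Ball(x,R+1)$.

\medskip\noindent\emph{Step 4: the surgery.}
Fix $d\ge2$ with $p_d>0$. Let $\gamma$ be a walk from $x$ of length $\ell\in[3,2R+1]$. For a particle $v$ at $x$, let $v^*$ be the first child of its first child. Consider $v$ and its descendants up to $\ell$ generations below $v$, leaving out the strict descendants of $v^*$. We say that these particles form a \emph{graft along $\gamma$} if
\begin{itemize}
\item $v^*$ is at $x$, and every other one of them that is $i$ generations below $v$ is at $\gamma_i$;
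\item each of them has exactly $d$ children, except possibly $v^*$ and the \emph{tips}, that is, those $\ell$ generations below $v$.
\end{itemize}
A graft crosses exactly the edges of $\gamma$. It has $h\le h_0:=d^{2R+1}$ tips, where $h$ depends only on $\ell$ and $d$. A given particle at $x$ starts a graft along $\gamma$ with probability $w(\gamma)\ge w_0:=(p_dD^{-d})^{h_0}$.

Let $\omega$ be a realization that visits $x$, and let $\omega_1,\dots,\omega_h$ be realizations started at $\gamma_\ell$. Define $\omega'$ as follows. Insert a graft along $\gamma$ at the first particle $v$ at $x$, reattach the former descendants of $v$ to $v^*$, and let $\omega_1,\dots,\omega_h$ grow from the tips. Then $v$ is still the first particle at $x$. So $\omega,\omega_1,\dots,\omega_h$ can be recovered from $\omega'$ and $\gamma$. Also
\[
\Tr(\omega')=\Tr(\omega)\cup\gamma\cup\bigcup_i\Tr(\omega_i).
\]
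Whether $v$ is the first particle at $x$ does not depend on its descendants. Hence, if $\omega$ and the $\omega_i$ are independent BRWs, the branching property gives
\begin{equation}\label{eq:change}
\E\big[f(\omega);\text{ the first particle at $x$ starts a graft along }\gamma\big]=w(\gamma)\,\E\big[f(\omega');\,x\in\Tr(\omega)\big]
\end{equation}
for all measurable $f\ge0$.

Call the surgery \emph{successful} for $y$ if $(\omega,y)\in\mathcal G_n$, $\gamma$ is admissible for $(\omega,y)$, and all $\omega_i$ avoid $\Lambda(\omega,y)$. A successful surgery has two properties.

First, $\sigma_x$ contains a narrow vertex of $\Tr(\omega')$. Indeed, the last $4j+1$ vertices of $\sigma_x$ are visited neither by $\omega$ nor by the $\omega_i$. Among them are $2j-1$ consecutive vertices different from $z$. These meet only edges of $\sigma_x$ in $\Tr(\omega')$, so the middle one is narrow.

Second,
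\begin{equation}\label{eq:cost}
P_{\Tr(\omega')}(y)\ge D^{-M}P_{\Tr(\omega)}(y).
\end{equation}
Indeed, the degree of $y_t$, $t<n$, can change only if $y_t$ is exposed in $\Tr(\omega)$. In that case $y_t\in\Lambda$, so its degree changes only if $y_t\in\sigma_x$. By (iii) there are at most $M$ such times.

Let $\mathcal A(\omega',y)$ be the set of walks $\gamma$ such that $\omega'$ results from a surgery along $\gamma$ that is successful for $y$. We apply \eqref{eq:change} for each $\gamma$ and $y$, and then \eqref{eq:avoid}, \eqref{eq:cost} and \eqref{eq:lower}. For large $n$,
\begin{align}
\E\sum_yP_{\Tr(\omega)}(y)\,|\mathcal A(\omega,y)|
&=\sum_{\gamma,y}w(\gamma)\,\E\big[P_{\Tr(\omega')}(y);\text{ successful for }y\big]\notag\\
&\ge w_0\,\eps^{h_0}D^{-M}\,\frac{\eps cn}{R+1}\cdot\frac q4 .\label{eq:count}
\end{align}
Since $\sum_yP_{\Tr(\omega)}(y)=1$, we reach a contradiction once we bound $|\mathcal A|$ independently of $n$.

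\medskip\noindent\emph{Step 5: recovering the place.}
Fix $\gamma^1\in\mathcal A(\omega',y)$, with starting point $x_1$, and let $\omega^1$ be the realization before this surgery. Every particle of $\omega'$ outside the first graft is either \emph{old}, meaning that it comes from $\omega^1$, or \emph{new}, meaning that it descends from a tip.

Let $\gamma^2\in\mathcal A(\omega',y)$ start at $x_2$ with $\operatorname{dist}(x_1,x_2)>2R+2$, and let $\omega^2$ be the realization before that surgery. The two grafts lie in disjoint balls, so they share no particle. The second graft is connected in the family tree, so its particles are either all new or all old.

Suppose they are new. New particles avoid $\Lambda(\omega^1,y)$, so $x_2\notin\Gamma(\omega^1,y)$. Since $x_2$ is one of $y_0,\dots,y_{n-1}$, it is a non-exposed vertex of $\Tr(\omega^1)$. Undoing the second surgery affects only new particles, so $\Tr(\omega^2)\supset\Tr(\omega^1)$. Then $x_2$ is not exposed in $\Tr(\omega^2)$, although $\gamma^2$ is admissible for $(\omega^2,y)$. This is impossible.

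So they are old, and $\gamma^2$ is a walk in $\Tr(\omega^1)$. By Step 4, within its first $R$ steps it meets a narrow vertex of $\Tr(\omega')$. This vertex is also narrow in the subgraph $\Tr(\omega^1)$. Since $(\omega^1,y)\in\mathcal G_n$, there are at most $J$ possibilities for $x_2$.

Thus the walks in $\mathcal A(\omega',y)$ have at most $D^{2R+3}+J$ starting points, and $|\mathcal A(\omega',y)|\le(D^{2R+3}+J)D^{2R+2}$. This contradicts \eqref{eq:count} for large $n$.
\end{proof}

\begin{cor}\label{cor:rec}
A.s.\ on $\Ex$, the trace is a proper subgraph of $G$ with spectral radius $1$, and every BRW on it whose offspring law $(p'_k)$ has $p'_0=0$ and $p'_1<1$ is strongly recurrent.
\end{cor}

\begin{proof}
The trace is a proper subgraph by Lemma \ref{lem:exposed}. Fix a realization $H$ of the trace on which $\limsup r(Y_t)=1$ a.s. The Green function $1/(1-r(x))$ of $H$ is unbounded, so the spectral radius of $H$ is $1$.

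Consider a BRW on $H$ with offspring law $(p'_k)$ of mean $m'>1$, and choose $\eta\in(0,1)$ with $(1-\eta)m'>1$. The rays of the children of a particle at $x$ return to $x$ independently, each with probability $r(x)$. The particles that make these first returns form a Galton--Watson process. If $r(x)\ge1-\eta$, this process dominates a supercritical one that does not depend on $x$. Hence there is $c'>0$ such that the BRW started at any such $x$ visits $x$ infinitely often with probability at least $c'$. In particular, its probability $u'(x)$ of visiting $o$ is at least $c'$.

The ray of the root performs a SRW on $H$, so a.s.\ $u'\ge c'$ infinitely often along it. On the other hand, Lemma \ref{lem:u}(b), applied on $H$, shows that $u'$ tends to $0$ along this ray a.s.\ on the event that $o$ is visited finitely often. That event therefore has probability $0$.
\end{proof}

For a transient BRW this is Conjecture 4.6 of \cite{BM}. For a general BRW, it shows together with Lemma \ref{lem:u} that the events $\{\Tr=G\}$ and $\{N_o=\infty\}$ a.s.\ coincide. It also shows that the trace is a.s.\ recurrent for the BRW with the original offspring law, as conjectured in \cite{BGL}. On $\Ex$ this is part of the corollary. If $\P(\Ex^c)>0$, then the BRW is recurrent on $G$, and $\Tr=G$ on $\Ex^c$.

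\section{Discussion}

\subsection{Unbounded degrees}

Theorem \ref{thm:res} needs no bound on the degrees, but Corollary \ref{cor:rec} does. Take $\T$ to be the binary tree in Remark \ref{rem:sharp}. With positive probability the trace is then a binary tree, on which every BRW with mean offspring close to $1$ is transient. This example does not contradict the conjecture of \cite{BGL}, which concerns only the original offspring law, and our argument leaves that case open.

\begin{que}
On a locally finite graph with unbounded degrees, is the trace of a BRW a.s.\ recurrent for the BRW with the same offspring law?
\end{que}

\subsection{General family trees}

Remark \ref{rem:sharp} identifies the family trees whose traces are transient on all transient graphs. The proofs of Theorems \ref{thm:anch} and \ref{thm:traps} use the Galton--Watson structure and the assumption $p_0=0$.

\begin{que}
Do Theorems \ref{thm:anch} and \ref{thm:traps} hold on survival when $p_0>0$? If $\T$ has anchored expansion and $G$ is non-amenable, both with bounded degrees, does the trace of the $\T$-indexed walk have anchored expansion?
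\end{que}

\begin{thebibliography}{99}
\small
\bibitem{AL} D.~Aldous and R.~Lyons, Processes on unimodular random networks, \emph{Electron. J. Probab.} 12 (2007), 1454--1508.
\bibitem{BGL} I.~Benjamini, O.~Gurel-Gurevich and R.~Lyons, Recurrence of random walk traces, \emph{Ann. Probab.} 35 (2007), 732--738.
\bibitem{BLS} I.~Benjamini, R.~Lyons and O.~Schramm, Percolation perturbations in potential theory and random walks, in \emph{Random Walks and Discrete Potential Theory}, Cambridge Univ. Press, 1999, 56--84.
\bibitem{BM} I.~Benjamini and S.~M\"uller, On the trace of branching random walks, \emph{Groups Geom. Dyn.} 6 (2012), 231--247; arXiv:1002.2781.
\bibitem{BP} I.~Benjamini and Y.~Peres, Markov chains indexed by trees, \emph{Ann. Probab.} 22 (1994), 219--243.
\bibitem{CR} E.~Candellero and M.~I.~Roberts, The number of ends of critical branching random walks, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 12 (2015), 55--67.
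\bibitem{CP} D.~Chen and Y.~Peres, Anchored expansion, percolation and speed (with an appendix by G.~Pete), \emph{Ann. Probab.} 32 (2004), 2978--2995.
\bibitem{GM} N.~Gantert and S.~M\"uller, The critical branching Markov chain is transient, \emph{Markov Process. Related Fields} 12 (2006), 805--814.
\bibitem{H} T.~Hutchcroft, Non-intersection of transient branching random walks, \emph{Probab. Theory Related Fields} 178 (2020), 1--23.
\bibitem{L} R.~Lyons, Random walks and percolation on trees, \emph{Ann. Probab.} 18 (1990), 931--958.
\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge Univ. Press, 2016.
\bibitem{V} B.~Vir\'ag, Anchored expansion and random walk, \emph{Geom. Funct. Anal.} 10 (2000), 1588--1605.
\end{thebibliography}

\end{document}
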